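\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\def\Q{\mathcal{Q}}
\def\Ebb{\mathbf{E}_{bb}}
\def\Ebr{\mathbf{E}_{br}}
\def\Err{\mathbf{E}_{rr}}
\def\Er{\mathbf{E}_{r}}

\begin{document}

\title{Tur\'an densities of hypercubes by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baber used flag algebras and computer-checked certificates to show that the vertex Tur\'an density of a $3$-cube with one vertex deleted is exactly $2/3$. We give a one-page counting proof, which also yields an explicit bound in every dimension.

This is the only one of Baber's results that we recover at full strength. In particular we do not reprove his edge bounds of $0.60318$ for $4$-cycles and $0.36577$ for $6$-cycles. For three of his numerical bounds we give short proofs of weaker estimates: $4/5$ and $6/11$ for the vertex Tur\'an densities of the $3$-cube and the $6$-cycle, and $2/5$ for the edge Tur\'an density of the $6$-cycle.
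\end{abstract}

\section{Introduction}

Baber \cite{B} adapted Razborov's flag algebras \cite{R} to the hypercube and obtained one exact Tur\'an density together with several numerical upper bounds. Each proof consists of a certificate found by semidefinite programming and a program that checks it. In this paper we ask how much can be done by direct counting. We obtain a complete and much shorter proof of the exact result, but only part of the way to the numerical ones.

The hypercube $\Q_n$ has vertex set $\{0,1\}^n$. We write $v+i$ for the vertex obtained from $v$ by changing coordinate $i$, and join $v$ to $v+i$ by an edge of \emph{direction} $i$. \emph{Layer} $m$ is the set of vertices with exactly $m$ ones. A \emph{square} is a $2$-dimensional subcube. If $X$ is an edge or a square and $j$ is not one of its directions, we call $X+j$ a \emph{translate} of $X$. An edge has $n-1$ translates and a square has $n-2$.

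There are two kinds of Tur\'an problem to consider. In the first we delete edges. The \emph{edge Tur\'an density} $\pi_e(F)$ is the limit, as $n\to\infty$, of the largest proportion of the edges of $\Q_n$ that an $F$-free subgraph can contain. Erd\H os conjectured that $\pi_e(\Q_2)=1/2$. The upper bound was lowered to $0.62284$ by Chung \cite{Ch}, to $0.62256$ by Thomason and Wagner \cite{TW}, to $0.6068$ by Baber and independently Balogh, Hu, Lidick\'y and Liu \cite{BHLL}, and then to $0.60318$ by Baber. Zhou et al.\ \cite{Z} have recently reached $0.59088405$, again by computer. We prove nothing about $\pi_e(\Q_2)$.

For $6$-cycles, Conder \cite{Co} showed that $\pi_e(C_6)\ge1/3$ and Chung that $\pi_e(C_6)\le\sqrt2-1$. An unpublished bound of $0.3941$ has been attributed to Lu. Flag algebras give $0.3755$ \cite{B,BHLL} and, with more work, $0.36577$ \cite{B}. We will prove $\pi_e(C_6)\le2/5$, which improves on Chung's bound but not on the later ones.

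In the second kind of problem we delete vertices. The \emph{vertex Tur\'an density} $\pi_v(F)$ is the limit of the largest proportion of the vertices of $\Q_n$ that can induce an $F$-free subgraph. Both limits exist by averaging over subcubes. Kostochka \cite{K}, and independently Johnson and Entringer \cite{JE}, proved that $\pi_v(\Q_2)=2/3$. Johnson and Talbot \cite{JT} obtained the same value for $\Q_3$ with two adjacent vertices deleted. Baber strengthened both statements by showing that $\pi_v(R_2)=2/3$, where $R_2$ is $\Q_3$ with one vertex deleted. We know of no earlier proof of this that avoids a computer, and we give one in Section \ref{sec:exact}. Baber also proved $\pi_v(\Q_3)\le0.76900$ and $\pi_v(C_6)\le0.53111$, where we reach only $4/5$ and $6/11=0.5454\ldots$.

\section{Vertex Tur\'an density}\label{sec:vertex}

As in \cite{B}, we describe an induced subgraph by colouring its vertices blue and the other vertices of $\Q_n$ red. An edge or square is \emph{blue} or \emph{red} if all its vertices have that colour. The remaining edges are \emph{mixed}.

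\begin{theorem}\label{thm:vertex}
We have
\begin{enumerate}
\item[(i)] $\pi_v(R_2)=2/3$, and for every $n\ge3$ an $R_2$-free induced subgraph of $\Q_n$ has at most $\frac{2n}{3(n-1)}2^n$ vertices;
\item[(ii)] $3/4\le\pi_v(\Q_3)\le4/5$;
\item[(iii)] $1/2\le\pi_v(C_6)\le6/11$.
\end{enumerate}
\end{theorem}

The lower bounds come from the usual constructions. Colour red every layer whose index is divisible by $k$, so that the proportion of blue vertices tends to $1-1/k$. For $k=3$ there is no blue square, and so no blue $R_2$. For $k=4$ there is no blue $\Q_3$. For $k=2$ there is no blue edge.

The upper bounds rest on four elementary counts. Let $B$ be the set of blue vertices, and let $e_B$ and $e_R$ be the numbers of blue and red edges. For $v\in B$ let $s(v)$ be the number of blue neighbours of $v$. For a blue edge $e$ let $b(e)$ and $p(e)$ be the numbers of its translates that are blue and red respectively. Thus $e$ lies in exactly $b(e)$ blue squares. Sums over $e$ are always over blue edges.

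Counting the mixed edges from each end gives $n|B|-2e_B=n(2^n-|B|)-2e_R$, that is,
\begin{equation}\label{eq:balance}
2(e_B-e_R)=n(2|B|-2^n).
\end{equation}
Each red edge has $n-1$ translates, so
\begin{equation}\label{eq:red}
\sum_e p(e)\le(n-1)e_R.
\end{equation}
The ends of a blue edge $e=uv$ are adjacent to each other, and their other neighbours lie on the translates of $e$. Hence
\begin{equation}\label{eq:edge}
s(u)+s(v)=n+1+b(e)-p(e).
\end{equation}
Finally, let $e$ and $e'$ be opposite sides of a blue square $Z$. By \eqref{eq:edge}, the total number of red vertices on the translates of $Z$ is
\begin{equation}\label{eq:square}
\sum_{v\in Z}(n-s(v))=2n-2-\big(b(e)-p(e)\big)-\big(b(e')-p(e')\big).
\end{equation}

\subsection{The cube with one vertex deleted}\label{sec:exact}

If there were no blue squares, summing \eqref{eq:edge} would bound the second moment of the degrees, and the value $2/3$ would follow at once. An $R_2$-free colouring may have blue squares. The point of the proof is that the red edges pay for all of them.

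\begin{proof}[Proof of the upper bound in Theorem \ref{thm:vertex}(i)]
Suppose there is no blue $R_2$. Then every $3$-dimensional subcube has at least two red vertices. In particular so does each of the $n-2$ translates of a blue square. By \eqref{eq:square}, opposite sides $e,e'$ of a blue square therefore satisfy
\[
\big(b(e)-p(e)\big)+\big(b(e')-p(e')\big)\le2.
\]
Call a blue edge \emph{light} if $b(e)\le p(e)+1$. At least one of $e,e'$ is light, so at least two of the four sides of every blue square are light. Counting incidences between blue squares and their sides gives
\[
\sum_e b(e)\le2\sum_{e\text{ light}}b(e)\le2\sum_e p(e)+2e_B.
\]
Put $t=n+3$. Summing \eqref{eq:edge} over the blue edges, and using the last inequality and then \eqref{eq:red}, we get
\[
\sum_{v\in B}s(v)^2=(n+1)e_B+\sum_e b(e)-\sum_e p(e)\le te_B+\sum_e p(e)\le t(e_B+e_R).
\]
Since $\sum_{v\in B}s(v)=2e_B$, it follows that
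\[
0\le\sum_{v\in B}(2s(v)-t)^2\le4t(e_B+e_R)-8te_B+t^2|B|.
\]
Thus $4(e_B-e_R)\le t|B|$. By \eqref{eq:balance} this says $2n(2|B|-2^n)\le(n+3)|B|$, which rearranges to $3(n-1)|B|\le2n\cdot2^n$.
\end{proof}

\subsection{The full cube}\label{sec:cube}

For the other two parts it is convenient to normalise. Write $\Ebb[h]$ for the sum of $h(u,v)$ over all ordered pairs of adjacent blue vertices, divided by $n2^n$. Define $\Err$ in the same way for two red vertices, and $\Ebr$ for pairs with $u$ blue and $v$ red. So $\Ebb$ and $\Err$ count each edge twice, while $\Ebr$ counts each mixed edge once. All implied constants below are absolute.

Let $\beta=|B|/2^n$ and $x_u=s(u)/n$. For a blue edge $e=uv$ put
\[
\sigma=x_u+x_v,\qquad\tau=x_ux_v,\qquad\delta=b(e)/n,\qquad\rho=p(e)/n.
\]
Then $0<\tau\le\sigma^2/4$, and \eqref{eq:balance}, \eqref{eq:red} and \eqref{eq:edge} give
\begin{equation}\label{eq:normal}
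2\beta-1=\Ebb[1]-\Err[1],\qquad\Ebb[\rho]\le\Err[1],\qquad\sigma=1+\delta-\rho+1/n.
\end{equation}
Each blue vertex with a blue neighbour contributes exactly $2^{-n}$ to $\Ebb[1/x_u]$. Symmetrising in $u$ and $v$ gives
\begin{equation}\label{eq:mass}
\beta\ge\Ebb[\sigma/(2\tau)]\ge\Ebb[2/\sigma].
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:vertex}(ii)]
Suppose there is no blue $\Q_3$. Every translate of a blue square then has a red vertex. By \eqref{eq:square}, opposite sides of a blue square satisfy
\[
\big(b(e)-p(e)\big)+\big(b(e')-p(e')\big)\le n.
\]
Summing over all such ordered pairs $(e,e')$ gives $\Ebb[2\delta(\delta-\rho)]\le\Ebb[\delta]$. As $(2\delta-1)^2\ge0$ and $\delta\le1$, we deduce
\[
\Ebb[2\delta-1]\le\Ebb[2\delta(2\delta-1)]\le4\Ebb[\delta\rho]\le4\Ebb[\rho].
\]
Now use \eqref{eq:normal}, \eqref{eq:mass} and the inequality $6/\sigma\ge8-8\sigma/3$:
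\begin{align*}
5\beta-4=4(2\beta-1)-3\beta&\le\Ebb[4-4\rho-6/\sigma]\\
&\le\tfrac43\Ebb[2\delta-1-5\rho]+O(1/n)\le O(1/n).\qedhere
\end{align*}
\end{proof}

\subsection{Six-cycles}\label{sec:six}

Call a directed path $v_0v_1v_2v_3$ a \emph{geodesic} if its edges have distinct directions $i,j,k$. Adding $v_4=v_3+i$ and $v_5=v_0+k$ completes it to a $6$-cycle with directions $i,j,k,i,j,k$. We call such a cycle a \emph{skew hexagon}. Each geodesic lies in exactly one skew hexagon, and reversing the geodesic interchanges $v_4$ and $v_5$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:vertex}(iii)]
Suppose there is no blue $6$-cycle. Two blue squares with a common side would contain one, so $b(e)\le1$ for every blue edge. Hence $\rho=1-\sigma+O(1/n)$. Let $\varphi$ be the number of blue translates of a red edge, divided by $n$, and define $q$ in the same way for a mixed edge.

We first compare red and blue edges. Counting pairs consisting of a red edge and a blue translate of it gives $\Err[\varphi]=\Ebb[\rho]$. Next take a red edge $f$ and distinct directions $j,k$ for which $f+j$ and $f+k$ are blue. The edge $g=f+j+k$ has two blue translates, so it is not blue. If $g$ is red, then $f+j$ is a blue edge whose translates in directions $j$ and $k$ are red. Otherwise $g$ is a mixed edge whose translates in directions $j$ and $k$ are blue. In either case the new edge and $j,k$ determine $f$. The terms with $j=k$ contribute $O(1/n)$, so
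\begin{equation}\label{eq:phi}
\Err[\varphi^2]\le\Ebb[\rho^2]+2\Ebr[q^2]+O(1/n).
\end{equation}

We now count blue geodesics. There are $n^32^n(\Ebb[\tau]+O(1/n))$ of them. No blue geodesic has both $v_4$ and $v_5$ blue, so by reversal at most half of them have $v_4$ blue. Suppose $u$ is blue, $u+i$ is red, and the edge between them has blue translates in distinct directions $j$ and $k$. Then
\begin{equation}\label{eq:path}
u+i+j,\quad u+j,\quad u,\quad u+k
\end{equation}
is a blue geodesic for which $v_4=u+k+i$ is blue. Hence
\begin{equation}\label{eq:q2}
\Ebr[q^2]\le\tfrac12\Ebb[\tau]+O(1/n).
\end{equation}
Conversely, write any blue geodesic in the form \eqref{eq:path}. If $u+i$ is red, the geodesic is counted by $\Ebr[qx_u]$. If $u+i$ is blue, the middle edge lies in a blue square, and this square determines $i$. There are only $O(n^22^n)$ geodesics of the second kind, so
\[
\Ebr[qx_u]\ge\Ebb[\tau]-O(1/n).
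\]
Also $\Ebr[x_u^2]=\Ebb[x_u(1-x_u)]$, since both equal $2^{-n}\sum_{u\in B}x_u^2(1-x_u)$. Expanding $2\Ebr[(2q-x_u)^2]\ge0$ and symmetrising in $u$ and $v$, we obtain
\begin{equation}\label{eq:constraint}
\Ebb[\sigma-\sigma^2-2\tau]\ge-O(1/n).
\end{equation}

It remains to combine these estimates. Since $1\ge3\varphi-\frac94\varphi^2$, equations \eqref{eq:normal}, \eqref{eq:phi} and \eqref{eq:q2} give
\[
2\beta-1\le\Ebb\big[(1-\tfrac32\rho)^2+\tfrac94\tau\big]+O(1/n).
\]
Substituting $\rho=1-\sigma+O(1/n)$ and adding three times \eqref{eq:constraint} yields
\[
2\beta-1\le\Ebb\big[1-\tfrac34(1-\sigma)^2-\tfrac{15}4\tau\big]+O(1/n).
\]
By \eqref{eq:mass} and the AM--GM inequality, $\beta/6\ge\Ebb[\sigma/(12\tau)]\ge\Ebb[1-3\tau/\sigma]$. Subtracting,
\[
\tfrac{11}6\beta-1\le\Ebb\Big[\Big(\frac3\sigma-\frac{15}4\Big)\tau-\frac34(1-\sigma)^2\Big]+O(1/n).
\]
If $\sigma\ge4/5$, the expression in square brackets is clearly at most $0$. If $\sigma<4/5$, then $\tau\le\sigma^2/4$ shows that it is at most $-\frac3{16}(3\sigma-2)^2$. Therefore $\beta\le6/11+O(1/n)$.
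\end{proof}

\section{Edge Tur\'an density}

Skew hexagons are also useful in the edge problem. We now colour edges instead of vertices: those of the subgraph are blue and the other edges of $\Q_n$ are red.

\begin{theorem}\label{thm:edge}
$\pi_e(C_6)\le2/5$.
\end{theorem}

\begin{proof}
Suppose there is no blue $6$-cycle. The ends of an edge of $\Q_n$ are joined by at most one blue path of length three, since two such paths would form a $6$-cycle. So only $O(n2^n)$ squares have three or more blue sides.

Let $d_u$ be the blue degree of $u$ divided by $n$, and let $d$ and $\alpha$ be the averages of $d_u$ and $d_u^2$. Thus $d$ is the proportion of edges that are blue. For a directed red edge $(u,u+i)$, let $y$ be $1/n$ times the number of $j\ne i$ for which the path $u,\,u+j,\,u+j+i$ is blue. Write $\Er$ for the sum over directed red edges, divided by $n2^n$.

Let $N_3$ be the number of blue geodesics, and $N_4$ the number of directed blue paths of length four that lie in a skew hexagon. We claim that
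\begin{gather*}
\Er[y]=\alpha+O(1/n),\qquad\Er[yd_u]=\frac{N_3}{n^32^n}+O(1/n),\\
\Er[y^2]\le\frac{N_4}{n^32^n}+O(1/n).
\end{gather*}
The first sum counts the blue paths $u,\,u+j,\,u+j+i$ for which $(u,u+i)$ is red. The second counts the blue geodesics \eqref{eq:path} for which $(u,u+i)$ is red. In both cases, repeated directions and squares with three or more blue sides account for an error of only $O(1/n)$. Each term of the third sum with $j\ne k$ gives the blue path \eqref{eq:path} followed by $u+k+i$. This proves the claim.

No skew hexagon is entirely blue. A maximal run of $\ell$ blue edges in one, with $3\le\ell\le5$, contains $\ell-2$ paths of length three and $\ell-3$ of length four. As $3(\ell-3)\le2(\ell-2)$, we have $3N_4\le2N_3$. Consequently
\[
0\le\Er[(3y-2d_u)^2]\le4\Er[d_u^2]-9\Er[y^2]+O(1/n).
\]
By Cauchy--Schwarz, $\alpha^2\le(1-d)\Er[y^2]+O(1/n)$. Moreover $\Er[d_u^2]$ is the average of $d_u^2-d_u^3$, which is at most $\alpha-\alpha^{3/2}$ by the power mean inequality. Hence
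\[
9\alpha^2\le4(1-d)\,\alpha\,(1-\sqrt\alpha)+O(1/n).
\]
We may assume $d\ge1/3$. Dividing by $\alpha$ and using $\alpha\ge d^2$ gives $9d^2\le4(1-d)^2+O(1/n)$, so $d\le2/5+O(1/n)$.
\end{proof}

\section{Open problems}

It remains to find proofs of Baber's numerical bounds that can be checked by hand, above all of $\pi_e(\Q_2)\le0.60318$ and $\pi_e(C_6)\le0.36577$.

The step that settles $\pi_v(R_2)$ is to choose the better of two opposite sides in each square, instead of averaging over both. The proofs of our three weaker bounds make no such choice. It would be interesting to know whether an idea of this kind can close the gap between $3/4$ and $0.76900$ for $\pi_v(\Q_3)$.

\section{Acknowledgements}

The equality $\pi_v(R_2)=2/3$ and the red--blue language are due to Baber \cite{B}, and the layer constructions are standard. The closest earlier argument to Section \ref{sec:exact} is that of Johnson and Talbot \cite{JT}, who also reach $2/3$ through the second moment of the degrees. In their setting blue squares are negligible, and the light-edge count is what we add to deal with them. The observation that a $C_6$-free subgraph has few squares with three edges goes back to Chung \cite{Ch}. The squared expressions in Section \ref{sec:six} and Theorem \ref{thm:edge} are small instances of the edge-rooted Cauchy--Schwarz inequalities used systematically in \cite{B,BHLL}.

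\end{document}
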